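\documentclass[reqno]{amsart}

\usepackage{amssymb,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dif}{\mathrm{d}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\mB}{\mathbb{B}}
\newcommand{\mE}{\mathbb{E}}
\newcommand{\mP}{\mathbb{P}}
\newcommand{\mR}{\mathbb{R}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sS}{\mathscr{S}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\allowdisplaybreaks

\begin{document}

\title[A short proof of strong well-posedness for stable MVSDEs]
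{A Short Proof of Strong Well-Posedness for McKean--Vlasov SDEs Driven by $\alpha$-Stable Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{{\it Keywords:} McKean--Vlasov SDEs; $\alpha$-stable process; Lipschitz drift; Alekseev--Gr\"obner formula.}


\begin{abstract}
Let $\alpha\in(0,2)$ and $\beta>1-\alpha$. Hao proved that the McKean--Vlasov SDE with rotationally invariant $\alpha$-stable noise and convolution kernel $K\in L^\infty_T\bC^\beta$ has a unique strong solution for every initial value. We give a short, self-contained proof, the same for all $\alpha$, by a contraction on a set of Lipschitz drifts. A single stability inequality yields existence, pathwise uniqueness and uniqueness in law.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $\alpha\in(0,2)$, and let $L$ be a rotationally invariant $\alpha$-stable process in $\mR^d$ on a stochastic basis $(\Omega,\sF,\mP,(\sF_t)_{t\ge0})$. Write $\bC^\beta$ for the Besov space $\bB^\beta_{\infty,\infty}$. For the SDE $\dif X_t=b(X_t)\dif t+\dif L_t$ with a H\"older drift $b\in\bC^\beta$, $\beta>0$, the standard results involve two thresholds (see \cite{CZZ21}):
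\begin{itemize}
\item[(i)] weak well-posedness is known for $\beta>1-\alpha$;
\item[(ii)] strong well-posedness is known for $\beta>1-\frac\alpha2$.
\end{itemize}
This paper concerns the McKean--Vlasov SDE (MVSDE)
\begin{align}\label{MV}
\dif X_t=(K_t*\mu_{X_t})(X_t)\,\dif t+\dif L_t,\qquad t\in[0,T],
\end{align}
where $\mu_{X_t}$ is the law of $X_t$, the horizon $T>0$ is arbitrary, and the $\mR^d$-valued kernel satisfies
\begin{align}\label{H}
K\in L^\infty_T\bC^\beta.\tag{\bf H$_\beta$}
\end{align}
For $\alpha>1$, Chaudru de Raynal, Jabir and Menozzi \cite{CJM25} obtained weak well-posedness when $\beta>1-\alpha$ and strong well-posedness when $\beta>2-\frac32\alpha$; see also \cite{HRZ23}. For $\alpha<1$, Hao, Ren and Wu \cite{HRW24} obtained the analogues of (i) and (ii). Hao \cite{Ha25} then showed that $\beta>1-\alpha$ suffices for strong well-posedness, for every $\alpha\in(0,2)$.

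The proof in \cite{Ha25}, which is the only one we know of, has three ingredients. The first is the weak theory just mentioned. The second is a Besov estimate for the density of $X_t$. It is taken from \cite{HRZ23} when $\alpha>1$; when $\alpha\le1$, it is derived from a frequency-localized maximum principle, a commutator estimate and an induction on the regularity. The third is the pathwise uniqueness theorem of Tian and Wei \cite{TW25} for drifts in $L^2_T\bC^\gamma$ with $\gamma>1-\frac\alpha2$, combined with the Yamada--Watanabe theorem. We ask whether all three can be avoided:
\begin{align}\label{Q}
\text{\it Can \eqref{MV} be solved for all $\beta>1-\alpha$ using only Lipschitz drifts?}\tag{Q}
\end{align}

We show that it can. Since $K$ may be a distribution, we first fix the meaning of \eqref{MV}.

\begin{definition}\label{def:sol}
A solution of \eqref{MV} is an adapted c\`adl\`ag process $X$ such that $B_t:=K_t*\mu_{X_t}$ belongs to $L^1_TC_b$ and, almost surely,
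$$
X_t=X_0+\int_0^tB_r(X_r)\,\dif r+L_t,\qquad t\in[0,T].
$$
It is called strong if it is adapted to the completed filtration generated by $X_0$ and $L$.
\end{definition}

\begin{theorem}\label{main}
Suppose that $\alpha\in(0,2)$, $\beta>1-\alpha$, and $K$ satisfies \eqref{H}. For every $\sF_0$-measurable $X_0$, equation \eqref{MV} has a strong solution $X$ on $[0,T]$, and every solution starting from $X_0$ is indistinguishable from $X$. Moreover, uniqueness in law holds, and
\begin{align}\label{LipB}
\int_0^T\Lip(K_t*\mu_{X_t})\,\dif t<\infty.
\end{align}
\end{theorem}

\begin{remark}
This contains the main theorem of \cite{Ha25}. When $\beta>0$, and so whenever $\alpha\le1$, the condition $B\in L^1_TC_b$ is automatic. When $\beta\le0$, it is what gives the drift a pointwise meaning. In that case the uniqueness in \cite{Ha25} rests on \cite[Theorem 1]{CJM25}, which concerns solutions whose densities lie in $L^1_T\bB^{-\beta}_{1,1}$. These are solutions in our sense, because convolution maps $\bC^\beta\times\bB^{-\beta}_{1,1}$ continuously into $C_b$. For the notion of solution in \cite{HRZ23}, see Remark \ref{rem:Borel}.
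\end{remark}

\medskip
\noindent{\bf Scaling analysis:}
\medskip

To see why \eqref{LipB} should hold, take $\beta<1$ and replace $\mu_{X_t}$ by the density $p_t$ of $L_t$. Since $p_t$ smooths at scale $t^{1/\alpha}$, for small $t$ we have
$$
\Lip(K_t*p_t)\lesssim t^{-\kappa},\qquad \kappa:=\tfrac{1-\beta}{\alpha},
$$
and $t^{-\kappa}$ is integrable at $0$ exactly when $\beta>1-\alpha$. Furthermore, $\int_0^\infty\Lip(b_t)\,\dif t$ is invariant under the natural rescaling $b\mapsto\lambda^{\alpha-1}b_{\lambda^\alpha t}(\lambda x)$, whatever the value of $\alpha$. One may therefore hope to treat a drift with small $\int\Lip(b_t)\,\dif t$ as a perturbation, even when $\alpha\le1$.

\medskip
\noindent{\bf Sketch of the proof of Theorem \ref{main}:}
\medskip

Let $X$ solve the SDE with a given drift $b$ such that $\Lip(b_t)\le Mt^{-\kappa}$, and let $Y_t=X_0+\int_0^t\gamma_r\,\dif r+L_t$ with an arbitrary adapted, integrable $\gamma$. We prove that, for small $t$,
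\begin{align}\label{key}
\|K_t*\mu_{Y_t}-K_t*\mu_{X_t}\|_{L^\infty}\lesssim\int_0^t(t-r)^{-\kappa}\,\mE|\gamma_r-b_r(Y_r)|\,\dif r.
\end{align}
The proof uses the variation of constants formula for ODEs and the elementary bound $\int|y||\nabla p_t(y)|\,\dif y\le d$. We then apply \eqref{key} three times.
\begin{itemize}
\item With $Y_r=X_r+\frac rth$, it shows that $\Lip(K_t*\mu_{X_t})\le Mt^{-\kappa}$.
\item With $Y$ the solution for a second drift, it shows that $b\mapsto K*\mu_X$ is a contraction in $L^1C_b$.
\item With $Y$ any solution of \eqref{MV}, it shows that the drift of $Y$ is the fixed point.
\end{itemize}
The fixed point is Lipschitz, so the equation is solved path by path as an ODE.

The individual devices are known. The variation of constants formula is that of Alekseev \cite{Al61} and Gr\"obner; see \cite{DS19,HHJM18} for stochastic versions. Freezing the drift along its flow, and controlling the error by a weighted integral of $|\nabla p_t|$, is the method of Chaudru de Raynal, Menozzi and Priola \cite{CMP20}; for earlier gradient estimates with regular drifts, see \cite{Zh13}. The shift $\frac rth$ is the one used in Wang's shift Harnack inequality \cite{Wa14}. Comparing marginal laws through a backward equation is a standard route to uniqueness for MVSDEs; see \cite{HRW24}, and \cite{Ye26} for a recent account. The transfer of regularity from $\mu_{X_t}$ to $K_t*\mu_{X_t}$ underlies \cite{CJM25,Ha25}, and \eqref{LipB} could also be deduced from the density estimate of \cite{Ha25}. For fractional Brownian noise, solutions with drift in $L^1_TC^1_b$ appear in the work of Anzeletti, Galeati, Richard and Tanr\'e \cite{AGRT25}. Our contribution is the observation that \eqref{key} has an elementary proof for all $\alpha$ and replaces all three ingredients listed above.

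\medskip
\noindent{\bf Structure of the paper:}
\medskip

Section \ref{Sec:2} recalls the textbook facts that we use and derives two bounds for the stable heat kernel. Section \ref{Sec:3} contains the variation of constants formula. We prove \eqref{key} in Section \ref{Sec:4} and Theorem \ref{main} in Section \ref{Sec:5}.

\medskip
\noindent{\bf Conventions and notations:}
\medskip

Time is written as a subscript, and $U\lesssim V$ means that $U\le cV$ for a constant $c$. We write $\|f\|_\infty$, $\|f\|_{L^\infty}$ and $\Lip(f)$ for the supremum of $|f|$, its essential supremum, and the Lipschitz constant of $f$. The space $C^k_b$ consists of the functions whose derivatives of orders $0,\dots,k$ are bounded and continuous, and $C_b:=C^0_b$.

For a space $\mB$ of functions or distributions on $\mR^d$, $L^q_T\mB$ is the space of measurable families $(b_t)_{t\in[0,T]}$ with $\|b_\cdot\|_\mB\in L^q[0,T]$, up to equality for a.e.\ $t$. Measurability means that $b_t(x)$ is Borel in $(t,x)$ or, for distributions, that all mollifications of $b$ are. Bounds that hold for a.e.\ $t$ are made to hold for all $t$ by setting $b_t=0$ on a null set.

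We fix a smooth probability density $\phi$ supported in the unit ball, and put $f^\eps:=\eps^{-d}\phi(\cdot/\eps)*f$. For Lipschitz $f$,
\begin{align}\label{moll}
\Lip(f^\eps)\le\Lip(f),\qquad\|f^\eps-f\|_\infty\le\eps\Lip(f).
\end{align}

\section{Preliminaries}\label{Sec:2}

\subsection{Besov spaces}

Let $(\cR_j)_{j\ge-1}$ be the Littlewood--Paley blocks associated with a radial dyadic partition of unity, as in \cite[Chapter 2]{BCD11}.

\begin{definition}
For $\beta\in\mR$, $\bC^\beta$ is the space of tempered distributions $f$ on $\mR^d$ such that
$$
\|f\|_{\bC^\beta}:=\sup_{j\ge-1}2^{\beta j}\|\cR_jf\|_\infty<\infty.
$$
\end{definition}

These spaces grow as $\beta$ decreases, and their norms are invariant under translations and under $x\mapsto-x$. If $f\in\bC^\beta$ and $\varphi$ is in the Schwartz space $\sS$, then $\varphi*f\in C^\infty_b$ and $\|\varphi*f\|_\infty\le c(\varphi)\|f\|_{\bC^\beta}$, where $c(\cdot)$ is a continuous seminorm on $\sS$. Hence, for a probability measure $\mu$, the convolution $f*\mu:=\int f(\cdot-y)\mu(\dif y)$ is a tempered distribution, and
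\begin{align}\label{conv}
\varphi*(f*\mu)=(\varphi*f)*\mu,\qquad\|f*\mu\|_{\bC^\beta}\le\|f\|_{\bC^\beta}.
\end{align}
Let $g_s(y):=(4\pi s)^{-d/2}\e^{-|y|^2/(4s)}$. By \cite[Lemmas 2.1 and 2.4]{BCD11}, there is $c>0$ such that, for all $s>0$,
\begin{align}\label{Bern}
\begin{split}
\|\nabla\cR_jf\|_\infty&\lesssim2^j\|\cR_jf\|_\infty,\qquad j\ge-1,\\
\|g_s*\cR_jf\|_\infty&\lesssim\e^{-cs4^j}\|\cR_jf\|_\infty,\qquad j\ge0.
\end{split}
\end{align}

\subsection{\texorpdfstring{$\alpha$}{alpha}-stable processes}

The noise $L$ is an adapted c\`adl\`ag L\'evy process with $\mE\e^{i\xi\cdot L_t}=\e^{-t|\xi|^\alpha}$, and $(L_r-L_s)_{r\ge s}$ is independent of $\sF_s$ for each $s$. Let $S$ be the $\frac\alpha2$-stable subordinator, so that $\mE\e^{-\lambda S_t}=\e^{-t\lambda^{\alpha/2}}$. Comparing Fourier transforms, we see that $L_t$ has the density
\begin{align}\label{sub}
p_t(y)=\mE\,g_{S_t}(y).
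\end{align}
We write $P_tf(x):=\mE f(x+L_t)=p_t*f(x)$.

\begin{lemma}\label{heat}
For every $t>0$, we have $\nabla p_t\in L^1$ and
\begin{align}\label{heat1}
\int_{\mR^d}|y|\,|\nabla p_t(y)|\,\dif y\le d.
\end{align}
If $\beta<1$, there is $c_0=c_0(d,\alpha,\beta)>0$ such that
\begin{align}\label{heat2}
\|\nabla P_tf\|_\infty\le c_0\,t^{-\frac{1-\beta}\alpha}\|f\|_{\bC^\beta},\qquad t\in(0,1],\ f\in C^\infty_b.
\end{align}
\end{lemma}

\begin{proof}
For $a>0$ we have $\Gamma(a)\,\mE S_t^{-a}=\int_0^\infty\lambda^{a-1}\e^{-t\lambda^{\alpha/2}}\dif\lambda<\infty$. So \eqref{sub} can be differentiated under the expectation, and $\nabla p_t\in L^1$. Now \eqref{heat1} follows from
$$
\int_{\mR^d}|y|\,|\nabla g_s(y)|\,\dif y=\int_{\mR^d}\frac{|y|^2}{2s}\,g_s(y)\,\dif y=d,\qquad s>0.
$$
Next, putting $s=S_t$ in \eqref{Bern} and taking expectations gives $\|P_t\cR_jf\|_\infty\lesssim\e^{-c't2^{\alpha j}}\|\cR_jf\|_\infty$ for $j\ge0$, with $c'=c^{\alpha/2}$. As $t\le1$, this also holds for $j=-1$. Therefore
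$$
\|\nabla P_tf\|_\infty\lesssim\|f\|_{\bC^\beta}\sum_{j\ge-1}2^{(1-\beta)j}\e^{-c't2^{\alpha j}}\lesssim t^{-\frac{1-\beta}\alpha}\|f\|_{\bC^\beta},
$$
where we split the sum at $2^{\alpha j}=1/t$.
\end{proof}

\section{Variation of constants for SDEs}\label{Sec:3}

Let $b\in L^1_TC_b$ satisfy $\int_0^T\Lip(b_r)\,\dif r<\infty$. A process $X$ solves
\begin{align}\label{SDE}
\dif X_r=b_r(X_r)\,\dif r+\dif L_r
\end{align}
if and only if $z=X-L$ solves the ODE
\begin{align}\label{ODE}
\dot z_r=b_r(z_r+L_r).
\end{align}
By the Cauchy--Lipschitz theorem, for each path of $L$ there is exactly one solution $\Phi_{s,t}(x)$, $t\in[s,T]$, of \eqref{SDE} starting from $x$ at time $s$. By Picard iteration, it is a measurable function of $x$ and $(L_r-L_s)_{r\in[s,t]}$. In particular, $\Phi_{s,t}$ is independent of $\sF_s$, and $X^b_t:=\Phi_{0,t}(X_0)$ is a strong solution of \eqref{SDE}.

The next lemma is the Alekseev--Gr\"obner formula for \eqref{ODE}, averaged over the noise.

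\begin{lemma}\label{AG}
Let $b\in L^1_TC^2_b$, $f\in C^2_b$ and $t\in(0,T]$, and put $u_s(x):=\mE f(\Phi_{s,t}(x))$. Then $\sup_{s\le t}\|u_s\|_{C^2_b}<\infty$. Let $s\in[0,t]$ and
$$
Y_r=Y_s+\int_s^r\gamma_v\,\dif v+L_r-L_s,\qquad r\in[s,t],
$$
where $Y_s$ is $\sF_s$-measurable, $\gamma$ is progressively measurable and $\mE\int_s^t|\gamma_v|\,\dif v<\infty$. Then
\begin{align}\label{AG1}
\mE f(Y_t)=\mE u_s(Y_s)+\int_s^t\mE\big[(\gamma_r-b_r(Y_r))\cdot\nabla u_r(Y_r)\big]\,\dif r.
\end{align}
\end{lemma}

\begin{proof}
Let $\Psi$ be the flow of \eqref{ODE}, so that $\Phi_{r,t}(x)=\Psi_{r,t}(x-L_r)+L_t$. By the variational equations and Gronwall's inequality, $\nabla\Psi_{r,t}(z)$ and $\nabla^2\Psi_{r,t}(z)$ are continuous in $(r,z)$ and bounded by a constant depending only on $d$ and $\|b\|_{L^1_TC^2_b}$. This gives the bound on $u$.

Fix a sample point at which $\gamma$ is integrable. Put $y_r:=Y_r-L_r$ and $\delta_r:=\gamma_r-b_r(Y_r)$, so that $\dot y_r=b_r(y_r+L_r)+\delta_r$. For $s\le r<r'\le t$, Gronwall's inequality gives
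$$
\Big|y_{r'}-\Psi_{r,r'}(y_r)-\int_r^{r'}\delta_v\,\dif v\Big|
\le\int_r^{r'}\Lip(b_v)\,|y_v-\Psi_{r,v}(y_r)|\,\dif v
\lesssim\int_r^{r'}\Lip(b_v)\,\dif v\int_r^{r'}|\delta_v|\,\dif v.
$$
By the flow property,
$$
\Phi_{r',t}(Y_{r'})-\Phi_{r,t}(Y_r)=\Psi_{r',t}(y_{r'})-\Psi_{r',t}\big(\Psi_{r,r'}(y_r)\big).
$$
These two displays show that $r\mapsto\Phi_{r,t}(Y_r)$ is absolutely continuous, and that at each Lebesgue point $r$ of $\delta$ its right derivative is $\nabla\Psi_{r,t}(y_r)\delta_r=\nabla\Phi_{r,t}(Y_r)\delta_r$. By the chain rule,
$$
f(Y_t)=f(\Phi_{s,t}(Y_s))+\int_s^t\delta_r\cdot\nabla(f\circ\Phi_{r,t})(Y_r)\,\dif r.
$$
The integrand is bounded by a deterministic multiple of $|\delta_r|$, so we may take expectations under the integral. Since $(Y_r,\delta_r)$ is $\sF_r$-measurable and $\Phi_{r,t}$ is independent of $\sF_r$, we obtain \eqref{AG1}.
\end{proof}

\section{Stability of the time marginal law}\label{Sec:4}

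Throughout this section $1-\alpha<\beta<1$, and $X_0$ is a fixed $\sF_0$-measurable initial value. Set
$$
\kappa:=\frac{1-\beta}\alpha\in(0,1),\qquad c_1:=\int_0^1r^{-\kappa}(1-r)^{-\kappa}\,\dif r\in(1,\infty).
$$
For $0\le s<t$, a change of variables and the inequality $r^{-\kappa}\le(r-s)^{-\kappa}$ give
\begin{align}\label{beta}
\int_0^tr^{-\kappa}\,\dif r\le c_1t^{1-\kappa},\qquad
\int_s^tr^{-\kappa}(t-r)^{-\kappa}\,\dif r\le c_1(t-s)^{1-2\kappa}.
\end{align}
Let $M\ge0$ and $\tau\in(0,1]$ satisfy
\begin{align}\label{small}
d\,c_1M\tau^{1-\kappa}\le\tfrac12,
\end{align}
and consider the set of drifts
$$
\sD:=\big\{b\in L^1_\tau C_b:\ \Lip(b_t)\le Mt^{-\kappa}\text{ for a.e. }t\in(0,\tau]\big\}.
$$
The following theorem is the precise form of \eqref{key}.

\begin{theorem}\label{stab}
Let $b\in\sD$ and $Y_t=X_0+\int_0^t\gamma_r\,\dif r+L_t$, where $\gamma$ is progressively measurable and $\mE\int_0^\tau|\gamma_r|\,\dif r<\infty$. Then, for every $\mR^d$-valued $H\in\bC^\beta$ and every $t\in(0,\tau]$,
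\begin{align}\label{stab1}
\|H*\mu_{Y_t}-H*\mu_{X^b_t}\|_{L^\infty}\le2c_0\|H\|_{\bC^\beta}\int_0^t(t-r)^{-\kappa}\,\mE|\gamma_r-b_r(Y_r)|\,\dif r.
\end{align}
In particular, the distribution on the left belongs to $L^\infty$ whenever the right side is finite.
\end{theorem}

\begin{proof}
Fix $t\in(0,\tau]$ and a scalar function $f\in C^\infty_b$.

\smallskip
{\bf (Step 1):} Assume in addition that $b\in L^1_\tau C^2_b$, and let $u$ be as in Lemma \ref{AG}. We claim that
\begin{align}\label{grad}
N:=\sup_{0\le s<t}(t-s)^\kappa\|\nabla u_s\|_\infty\le2c_0\|f\|_{\bC^\beta}.
\end{align}
Fix $s\in[0,t)$ and $x\in\mR^d$, and let $\theta$ solve $\dot\theta_r=b_r(\theta_r)$ with $\theta_s=x$. For $z\in\mR^d$, apply \eqref{AG1} to the process $z+\theta_r+L_r-L_s$, whose drift is $b_r(\theta_r)$. This gives
$$
u_s(x+z)=P_{t-s}f(\theta_t+z)+\int_s^tP_{r-s}G_r(z)\,\dif r,
$$
where
$$
G_r(y):=\big(b_r(\theta_r+y)-b_r(\theta_r)\big)\cdot\nabla u_r(\theta_r+y).
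$$
Neither $\theta$ nor $G$ depends on $z$, and $\|G_r\|_{C^1_b}\lesssim\|b_r\|_{C^1_b}\|u_r\|_{C^2_b}$ is integrable in $r$. We may therefore differentiate at $z=0$ under the integral:
$$
\nabla u_s(x)=\nabla P_{t-s}f(\theta_t)+\int_s^t\int_{\mR^d}(\nabla p_{r-s})(-y)\,G_r(y)\,\dif y\,\dif r.
$$
Now $|G_r(y)|\le Mr^{-\kappa}|y|\cdot N(t-r)^{-\kappa}$. Hence \eqref{heat1}, \eqref{heat2}, \eqref{beta} and \eqref{small} yield
\begin{align*}
|\nabla u_s(x)|&\le c_0(t-s)^{-\kappa}\|f\|_{\bC^\beta}+d\,MN\int_s^tr^{-\kappa}(t-r)^{-\kappa}\,\dif r\\
&\le(t-s)^{-\kappa}\big(c_0\|f\|_{\bC^\beta}+\tfrac12N\big).
\end{align*}
Since $N<\infty$ by Lemma \ref{AG}, this proves \eqref{grad}.

\smallskip
{\bf (Step 2):} For $b$ as in Step 1, apply \eqref{AG1} to $Y$ with $s=0$. Since $\mE u_0(X_0)=\mE f(X^b_t)$, the bound \eqref{grad} gives
\begin{align}\label{stab2}
|\mE f(Y_t)-\mE f(X^b_t)|\le2c_0\|f\|_{\bC^\beta}\int_0^t(t-r)^{-\kappa}\,\mE|\gamma_r-b_r(Y_r)|\,\dif r.
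\end{align}
For a general $b\in\sD$, by \eqref{moll} we have $b^\eps\in\sD\cap L^1_\tau C^2_b$ and $\|b^\eps_r-b_r\|_\infty\le\eps Mr^{-\kappa}$. Replacing $b$ by $b^\eps$ thus changes $X^b_t$ by $O(\eps)$, by Gronwall's inequality, and changes the right side of \eqref{stab2} by $O(\eps)$, by \eqref{beta}. So \eqref{stab2} holds for all $b\in\sD$.

Finally, take $f=v\cdot H^\eps(x-\cdot)$, with $x\in\mR^d$ and $v$ a unit vector. By \eqref{conv}, we have $\|f\|_{\bC^\beta}\le\|H\|_{\bC^\beta}$, and the left side of \eqref{stab2} equals $|v\cdot(H*\mu_{Y_t}-H*\mu_{X^b_t})^\eps(x)|$. Taking the supremum over $v$ and $x$ and letting $\eps\to0$, we obtain \eqref{stab1}.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{Sec:5}

Decreasing $\beta$ if necessary, we may assume that $1-\alpha<\beta<1$. Put
$$
A:=2c_0\|K\|_{L^\infty_T\bC^\beta},\qquad M:=2c_1A,\qquad\tau:=T/n,
$$
where the integer $n$ is so large that $\tau\le1$ and \eqref{small} holds. In particular $M\tau^{1-\kappa}\le1$. The set $\sD$ contains $0$. It is closed in the Banach space $L^1_\tau C_b$, because a convergent sequence has a subsequence that converges uniformly in $x$ for a.e.\ $t$. For $b\in\sD$, define
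$$
\Lambda(b)_t:=K_t*\mu_{X^b_t},\qquad t\in(0,\tau].
$$

\smallskip
{\bf (Step 1):} {\it $\Lambda$ maps $\sD$ into itself.} Fix $b\in\sD$, $t\in(0,\tau]$ and $h\in\mR^d$. The process $Y_r:=X^b_r+\frac rth$ starts from $X_0$ and has drift $\gamma_r=b_r(X^b_r)+h/t$, so
$$
|\gamma_r-b_r(Y_r)|\le|h|\,\big(t^{-1}+Mr^{-\kappa}\big),\qquad r\in(0,t].
$$
Since $Y_t=X^b_t+h$, we have $K_t*\mu_{Y_t}=\Lambda(b)_t(\cdot-h)$. By \eqref{stab1} and \eqref{beta},
$$
\|\Lambda(b)_t(\cdot-h)-\Lambda(b)_t\|_{L^\infty}\le c_1A\big(1+Mt^{1-\kappa}\big)t^{-\kappa}|h|\le Mt^{-\kappa}|h|.
$$
As $h$ is arbitrary, the distribution $\Lambda(b)_t$ has gradient bounded by $Mt^{-\kappa}$. It is therefore a Lipschitz function with $\Lip(\Lambda(b)_t)\le Mt^{-\kappa}$. By \eqref{moll} with $\eps=1$ and by \eqref{conv},
$$
\|\Lambda(b)_t\|_\infty\le\|\phi*K_t\|_\infty+Mt^{-\kappa},
$$
which is integrable on $(0,\tau]$. Also, $\Lambda(b)_t(x)=\lim_{\eps\to0}\mE K^\eps_t(x-X^b_t)$ is Borel in $(t,x)$. Thus $\Lambda(b)\in\sD$.

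\smallskip
{\bf (Step 2):} {\it Existence and uniqueness on $[0,\tau]$.} Let $b\in\sD$ and $b'\in L^1_\tau C_b$, and let $Y$ be any adapted solution of $\dif Y_r=b'_r(Y_r)\,\dif r+\dif L_r$ with $Y_0=X_0$. Apply \eqref{stab1} with $H=K_t$ and $\gamma_r=b'_r(Y_r)$, and integrate in $t$. By Fubini's theorem and \eqref{beta},
\begin{align}\label{contr}
\int_0^\tau\|K_t*\mu_{Y_t}-\Lambda(b)_t\|_{L^\infty}\,\dif t
\le c_1A\tau^{1-\kappa}\|b'-b\|_{L^1_\tau C_b}\le\tfrac12\|b'-b\|_{L^1_\tau C_b}.
\end{align}
Taking $b'\in\sD$ and $Y=X^{b'}$ shows that $\Lambda$ is a contraction on $\sD$. Let $B\in\sD$ be its fixed point. Then $X:=X^B$ is a strong solution of \eqref{MV} on $[0,\tau]$.

Now let $Y$ be any solution of \eqref{MV} on $[0,\tau]$ with $Y_0=X_0$, and put $b'_t:=K_t*\mu_{Y_t}$. With $b=B$, inequality \eqref{contr} reads
$$
\|b'-B\|_{L^1_\tau C_b}\le\tfrac12\|b'-B\|_{L^1_\tau C_b}<\infty.
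$$
Hence $b'=B$, and $Y=X$ by uniqueness for the ODE \eqref{ODE}.

\smallskip
{\bf (Step 3):} {\it Extension to $[0,T]$.} The time $\tau$ does not depend on the initial value. For $k=1,\dots,n-1$ in turn, we may thus apply Steps 1 and 2 with initial value $X_{k\tau}$, kernel $K_{k\tau+\cdot}$, noise $L_{k\tau+\cdot}-L_{k\tau}$ and filtration $\sF_{k\tau+\cdot}$. This gives strong existence and pathwise uniqueness on $[0,T]$. The resulting drift $B$ satisfies $\Lip(B_t)\le M(t-k\tau)^{-\kappa}$ on $(k\tau,(k+1)\tau]$, which proves \eqref{LipB}.

On each of these intervals, the map $\Lambda$ depends on the stochastic basis and the initial value only through the initial law. By induction on $k$, the drift $B$ is determined by $K$ and $\mu_{X_0}$. So is the law of $X=X^B$, because $X^B$ is a measurable function, depending only on $B$, of the independent pair $(X_0,L)$. This is uniqueness in law. \qed

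\begin{remark}\label{rem:Borel}
In the definition of a solution $Y$ in \cite{HRZ23}, the marginals have densities and $b'_t=K_t*\mu_{Y_t}$ satisfies $\int_0^T\|b'_t\|_\infty\,\dif t<\infty$, but $b'_t$ is not required to be continuous. Uniqueness extends to such solutions. Indeed, $\mE|(b'_r-b_r)(Y_r)|\le\|b'_r-b_r\|_{L^\infty}$, so \eqref{contr} holds with essential suprema on the right. Step 2 then gives $b'=B$ Lebesgue-a.e. Hence $b'_r(Y_r)=B_r(Y_r)$ a.s.\ for a.e.\ $r$, and again $Y=X$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Al61} V. M. Alekseev, An estimate for the perturbations of the solutions of ordinary differential equations. {\it Vestnik Moskov. Univ. Ser. I Mat. Meh.} (1961), no.~2, 28--36.

\bibitem{AGRT25} L. Anzeletti, L. Galeati, A. Richard and E. Tanr\'e, On the density of singular SDEs with fractional noise and applications to McKean--Vlasov equations. arXiv:2506.11900.

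\bibitem{BCD11} H. Bahouri, J.-Y. Chemin and R. Danchin, {\it Fourier Analysis and Nonlinear Partial Differential Equations}. Grundlehren der mathematischen Wissenschaften, Vol.~343. Springer, 2011.

\bibitem{CJM25} P.-\'E. Chaudru de Raynal, J.-F. Jabir and S. Menozzi, Multidimensional stable driven McKean--Vlasov SDEs with distributional interaction kernel: a regularization by noise perspective. {\it Stoch. Partial Differ. Equ. Anal. Comput.}, {\bf 13} (2025). arXiv:2205.11866.

\bibitem{CMP20} P.-\'E. Chaudru de Raynal, S. Menozzi and E. Priola, Schauder estimates for drifted fractional operators in the supercritical case. {\it J. Funct. Anal.}, {\bf 278} (2020), 108425. arXiv:1902.02616.

\bibitem{CZZ21} Z.-Q. Chen, X. Zhang and G. Zhao, Supercritical SDEs driven by multiplicative stable-like L\'evy processes. {\it Trans. Amer. Math. Soc.}, {\bf 374} (2021), 7621--7655.

\bibitem{DS19} P. Del Moral and S. S. Singh, Backward It\^o--Ventzell and stochastic interpolation formulae. arXiv:1906.09145.

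\bibitem{Ha25} Z. Hao, Strong and weak well-posedness of McKean--Vlasov SDEs driven by $\alpha$-stable processes under unified condition. arXiv:2508.01895.

\bibitem{HRW24} Z. Hao, C. Ren and M. Wu, Supercritical McKean--Vlasov SDE driven by cylindrical $\alpha$-stable process. arXiv:2410.18611.

\bibitem{HRZ23} Z. Hao, M. R\"ockner and X. Zhang, Second order fractional mean-field SDEs with singular kernels and measure initial data. arXiv:2302.04392.

\bibitem{HHJM18} A. Hudde, M. Hutzenthaler, A. Jentzen and S. Mazzonetto, On the It\^o--Alekseev--Gr\"obner formula for stochastic differential equations. arXiv:1812.09857.

\bibitem{TW25} R. Tian and J. Wei, SDEs with subcritical Lebesgue--H\"older drifts and driven by $\alpha$-stable processes. arXiv:2502.03712.

\bibitem{Wa14} F.-Y. Wang, Integration by parts formula and shift Harnack inequality for stochastic equations. {\it Ann. Probab.}, {\bf 42} (2014), 994--1019.

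\bibitem{Ye26} M. Ye, Weak well-posedness for distribution-dependent SDEs driven by L\'evy noise. arXiv:2612.17047.

\bibitem{Zh13} X. Zhang, Derivative formulas and gradient estimates for SDEs driven by $\alpha$-stable processes. {\it Stochastic Process. Appl.}, {\bf 123} (2013), 1213--1228.

\end{thebibliography}

\end{document}
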